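\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\up{\uparrow}
\def\dwn{\downarrow}
\def\Tr{{\rm Tr}}

\begin{document}
\title{Exact bounds on the pseudogap phenomenon in a spin-polarized unitary Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact bounds on single-particle excitations in a Fermi gas with a contact attraction and population imbalance. No diagrammatic approximation is made, and no phase is assumed. We show that the majority density of states can be depleted at the Fermi level only within an energy scale $E_*$ set by Tan's contact and the minority density. We then bound the contact itself. As a result, at unitarity and at a fixed energy resolution, the depth of the majority pseudogap vanishes at least linearly in $1-P$, where $P$ is the spin polarization rate, up to a factor $|\ln(1-P)|^{1/4}$ at nonzero temperature. At any nonzero temperature in the degenerate regime, the smoothed majority density of states approaches that of an ideal gas at the same rate at all energies. For the minority component, we obtain an upper bound on the quasi-particle weight. With published values of the energy and contact of the unitary Fermi polaron, it reads $Z\le 0.764$, against the Monte Carlo value $0.759$. The disappearance of the majority pseudogap with increasing polarization, so far obtained from $T$-matrix theories, is thus an exact property of the model.
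\end{abstract}
\maketitle

\section{Introduction}

A Feshbach resonance allows the attraction between ultracold Fermi atoms to be varied across the BCS (Bardeen-Cooper-Schrieffer)-BEC (Bose-Einstein condensation) crossover\cite{Chin,Review}. At the center of this crossover, the scattering length diverges. The resulting unitary Fermi gas has strong pairing fluctuations and no small parameter, so that few of its spectral properties are known exactly.

A long-standing question is whether these fluctuations open a pseudogap in the normal state. Photoemission-type experiments on unpolarized gases support a pseudogap\cite{Gaebler,Li}, while recent calculations confine it to a narrow temperature range\cite{Jensen,Johansen}. On the other hand, the spin polarization rate $P$ of a $^6$Li gas was found to be linear in the effective magnetic field $h$, and this was taken as evidence against a dip in the density of states\cite{Nascimbene}. Kashimura, Watanabe, and Ohashi\cite{KWO} proposed a reconciliation. Solving an extended $T$-matrix approximation (ETMA) numerically, they found that the pseudogap fades as $h$ grows, and that sharp Fermi surface edges appear. Other $T$-matrix schemes also give a Fermi liquid at large polarization\cite{Mueller,Pini,Pirolo}. None of these schemes has a controlled error at unitarity. Known exact relations for the spectral weight concern its large-momentum tail\cite{Schneider} or its high-energy expansion\cite{Gubler}, and do not by themselves limit a dip at the Fermi level.

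In this paper, we prove that population imbalance removes the pseudogap from the majority component, and we determine a rate at which it must do so. The main results are Eq. (\ref{main}), which bounds the depth of the pseudogap by measurable quantities with explicit coefficients, and Eq. (\ref{final}), which needs no experimental or numerical input. We also obtain exact constraints on the Fermi surface edges of both components.

Our method starts from the first frequency moment of the occupied spectrum, familiar from the Galitskii-Migdal and Koltun sum rules\cite{GM,Koltun}. We bound this moment by combining the contact\cite{Tan} with the Pauli principle. To bound the contact, we use Goto's recent proof of the stability of the zero-range gas\cite{Goto}.

Section II sets up the model and derives the basic inequality. Section III applies it to single-particle excitations. Section IV converts the results into bounds in terms of $P$, and discusses the experiment of Ref. \cite{Nascimbene}. We use units with $\hbar=k_{\rm B}=1$. The letter $K$ denotes positive numerical constants, which may change from line to line.

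\section{Formulation}

We regularize the contact interaction on a cubic lattice of spacing $b$, in a periodic box of volume $V$\cite{Werner}. The Hamiltonian is
\begin{equation}
H=\sum_{{\bm p},\sigma}\xi_{{\bm p},\sigma}c^\dagger_{{\bm p},\sigma}c_{{\bm p},\sigma}
-U\int d{\bm r}\,\hat n_\up({\bm r})\hat n_\dwn({\bm r}),\qquad U>0.
\label{H}
\end{equation}
Here, ${\bm p}$ runs over the Brillouin zone (BZ), $\xi_{{\bm p},\sigma}=\varepsilon_{\bm p}-\mu_\sigma$, and $\varepsilon_{\bm p}=p^2/(2m)$. The density operator is $\hat n_\sigma=\psi_\sigma^\dagger\psi_\sigma$, with $\psi_\sigma({\bm r})=V^{-1/2}\sum_{\bm p}e^{i{\bm p}\cdot{\bm r}}c_{{\bm p},\sigma}$. We abbreviate $\int d{\bm r}=b^3\sum_{\bm r}$ and $\int_{\bm p}=V^{-1}\sum_{\bm p}$. The scattering length $a_s$ is given by
\begin{equation}
\frac1U=\int_{\rm BZ}\frac{d{\bm p}}{(2\pi)^3}\frac{1}{2\varepsilon_{\bm p}}-\frac{m}{4\pi a_s}.
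\label{REN}
\end{equation}
The zero-range gas is reached by taking $V\to\infty$ and then $b\to0$, in which limit $U\to0$. Our bounds are uniform in this limit.

Averages are taken in the grand canonical ensemble, and $T=0$ means the limit $T\to0$. This ensemble is translation invariant whether the gas is normal, superfluid, or phase separated. We write $n_{{\bm p},\sigma}=\langle c^\dagger_{{\bm p},\sigma}c_{{\bm p},\sigma}\rangle$ and $n_\sigma=\int_{\bm p}n_{{\bm p},\sigma}$, and take $\up$ to be the majority component. The field is $h=(\mu_\up-\mu_\dwn)/2$, and the minority concentration is $x=n_\dwn/n_\up=(1-P)/(1+P)$. The contact density $C$ and the associated energy $\Delta_\infty$ are\cite{Tan,Werner,Pieri}
\begin{equation}
\Delta_\infty^2=\frac{C}{m^2}=U^2d,\qquad d=\langle\hat n_\up\hat n_\dwn\rangle .
\label{contact}
\end{equation}
Field operators without an argument are taken at ${\bm r}=0$.

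In terms of the eigenstates of $H$, the spectral weight and the density of states are
\begin{equation}
A_{{\bm p},\sigma}(\omega)=\sum_{i,j}\frac{e^{-E_i/T}+e^{-E_j/T}}{\Tr\, e^{-H/T}}
|\langle i|c_{{\bm p},\sigma}|j\rangle|^2\delta(\omega-E_j+E_i),
\qquad
\rho_\sigma(\omega)=\int_{\bm p}A_{{\bm p},\sigma}(\omega).
\label{SW}
\end{equation}
Each $A_{{\bm p},\sigma}$ is a probability distribution, and $\int d\omega\, fA_{{\bm p},\sigma}=n_{{\bm p},\sigma}$, where $f(\omega)$ is the Fermi function. Equation (\ref{SW}) also gives $\int d\omega\,\omega A=\langle\{[c,H],c^\dagger\}\rangle$ and $\int d\omega\,\omega fA=\langle c^\dagger[c,H]\rangle$. Evaluating the commutator, we have
\begin{eqnarray}
\int d\omega\,\omega A_{{\bm p},\up}(\omega)&=&\xi_{{\bm p},\up}-Un_\dwn\equiv\tilde\xi_{\bm p},
\label{M1}\\
J_{{\bm p},\sigma}\equiv\int d\omega\,(\xi_{{\bm p},\sigma}-\omega)f(\omega)A_{{\bm p},\sigma}(\omega)
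&=&\frac{U}{\sqrt V}\int d{\bm r}\,e^{-i{\bm p}\cdot{\bm r}}
\langle c^\dagger_{{\bm p},\sigma}\hat n_{-\sigma}({\bm r})\psi_\sigma({\bm r})\rangle .
\label{J}
\end{eqnarray}
The Hartree shift in $\tilde\xi_{\bm p}$ vanishes in the zero-range limit.

For a real function $w_{\bm p}$, define $a_\sigma=V^{-1/2}\sum_{\bm p}w_{\bm p}c_{{\bm p},\sigma}$. Translation invariance and the Cauchy-Schwarz inequality give
\begin{equation}
\int_{\bm p}w_{\bm p}J_{{\bm p},\sigma}=U\langle a_\sigma^\dagger\hat n_{-\sigma}\psi_\sigma\rangle
\le\Delta_\infty\langle a^\dagger_\sigma\hat n_{-\sigma}a_\sigma\rangle^{1/2}.
\label{CS}
\end{equation}
The Pauli principle enters through $a_\sigma^\dagger a_\sigma\le\{a_\sigma,a_\sigma^\dagger\}=\int_{\bm p}w_{\bm p}^2$. Since $\hat n_\dwn\ge0$ commutes with $a_\up$, we have $\langle a_\up^\dagger\hat n_\dwn a_\up\rangle\le n_\dwn\int_{\bm p}w_{\bm p}^2$. Choosing $w_{\bm p}=J_{{\bm p},\up}$, we obtain
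\begin{equation}
\int_{\bm p}J_{{\bm p},\up}^2\le\Delta_\infty^2n_\dwn .
\label{Bessel}
\end{equation}
The coefficient cannot be lowered. For $T=0$ and $U\to0$ on a fixed lattice, $J_{{\bm p},\up}\simeq Un_\dwn n_{{\bm p},\up}$, and both sides equal $U^2n_\up n_\dwn^2$ to leading order.

To connect Eq. (\ref{Bessel}) with the line shape, we introduce
\begin{equation}
I_{\bm p}=\int d\omega\,D(\omega,\tilde\xi_{\bm p})A_{{\bm p},\up}(\omega),
\qquad
D(\omega,\xi)=(\omega-\xi)[f(\xi)-f(\omega)]\ge0 .
\label{I}
\end{equation}
At $T>0$, the kernel $D$ vanishes only at $\omega=\xi$. Thus $I_{\bm p}$ measures how far the spectral weight spreads from the free dispersion. Its positivity is a form of the energy-entropy balance inequality\cite{FV}. By Eq. (\ref{M1}), the term proportional to $f(\tilde\xi_{\bm p})$ integrates to zero, so that $I_{\bm p}=J_{{\bm p},\up}-Un_\dwn n_{{\bm p},\up}$. Hence $0\le I_{\bm p}\le J_{{\bm p},\up}$, and we reach the basic inequality
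\begin{equation}
\int_{\bm p}I_{\bm p}^2\le\Delta_\infty^2n_\dwn .
\label{key}
\end{equation}
It holds at every temperature, field, and interaction strength. The bare coupling and the cutoff enter its right-hand side only through the contact.

\section{Single-particle excitations and bounds on the pseudogap}

We compare $\rho_\up(\omega)$ with the ideal density of states $\rho^0(\omega)=\int_{\bm p}\delta(\omega-\tilde\xi_{\bm p})$. For $\mu_\up>0$, its zero-range limit is $\rho_{\rm F}\sqrt{1+\omega/\mu_\up}$, with $\rho_{\rm F}=m\sqrt{2m\mu_\up}/(2\pi^2)$. The density of states at the Fermi level, seen with a resolution $W>0$, is
\begin{equation}
\bar\rho(W)=\frac{\int d\omega\,F_W(\omega)\rho(\omega)}{\int d\omega\,F_W(\omega)},\qquad
F_W(\omega)=e^{-{\cal E}(\omega)/W},\qquad
{\cal E}(\omega)=2T\ln\Bigl(2\cosh\frac{\omega}{2T}\Bigr).
\label{window}
\end{equation}
At $T=0$, the window is $F_W=e^{-|\omega|/W}$. For $W=2T$, the numerator is the magnitude of the local Green's function at imaginary time $1/(2T)$, which is a standard probe of the pseudogap in Monte Carlo studies\cite{Trivedi}.

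The function ${\cal E}$ is convex, with ${\cal E}'=1-2f$. Therefore,
\begin{equation}
{\cal E}(\omega)-{\cal E}(\xi)\le{\cal E}'(\omega)(\omega-\xi)={\cal E}'(\xi)(\omega-\xi)+2D(\omega,\xi).
\end{equation}
We set $\xi=\tilde\xi_{\bm p}$ and average over $A_{{\bm p},\up}$. The linear term drops out by Eq. (\ref{M1}), and Jensen's inequality gives
\begin{equation}
\int d\omega\,F_W(\omega)A_{{\bm p},\up}(\omega)\ge F_W(\tilde\xi_{\bm p})\,e^{-2I_{\bm p}/W}.
\end{equation}
We next sum over ${\bm p}$, using Jensen's inequality again with the weight $F_W(\tilde\xi_{\bm p})$. The exponent then contains $\int_{\bm p}F_W(\tilde\xi_{\bm p})I_{\bm p}$, which is bounded by the Cauchy-Schwarz inequality and Eq. (\ref{key}). The result is
\begin{equation}
\frac{\bar\rho_\up(W)}{\bar\rho^0(W)}\ge
\exp\left[-\frac{2\Delta_\infty\sqrt{n_\dwn}}{W}\,
\frac{\bigl(\int d\omega\,\rho^0F_W^2\bigr)^{1/2}}{\int d\omega\,\rho^0F_W}\right].
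\label{main}
\end{equation}
This bound is valid for all $T\ge0$ and $W>0$.

In the zero-range limit, Eq. (\ref{main}) is governed by the energy
\begin{equation}
E_*=\left(\frac{Cn_\dwn}{m^2\rho_{\rm F}}\right)^{1/3}.
\label{Estar}
\end{equation}
Suppose that $2T\le W\le\mu_\up$, so that $e^{-|\omega|/W}/2\le F_W\le e^{-|\omega|/W}$. Since $\rho^0\ge\rho_{\rm F}$ for $\omega>0$, and $\rho^0\le\rho_{\rm F}[1+|\omega|/(2\mu_\up)]$ everywhere, we have $\int\rho^0F_W\ge\rho_{\rm F}W/2$ and $\int\rho^0F_W^2\le5\rho_{\rm F}W/4$. Thus,
\begin{equation}
\frac{\bar\rho_\up(W)}{\bar\rho^0(W)}\ge\exp\left[-2\sqrt5\,(E_*/W)^{3/2}\right].
\label{main2}
\end{equation}
When $W\ll\mu_\up$, the integrals in Eq. (\ref{main}) can be evaluated with $\rho^0\simeq\rho_{\rm F}$. The exponent then takes the sharper values $-(E_*/W)^{3/2}$ at $T=0$, and $-(E_*/T)^{3/2}/\pi$ at $W=2T$. A pronounced majority pseudogap therefore requires both its width and the temperature to be at most of order $E_*$.

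Population imbalance may also shift the dip away from the Fermi level\cite{Mueller}, so that we need a bound at other energies. Let $T>0$, and let $F(\omega)$ be any twice continuously differentiable function that vanishes for $|\omega|>\Omega$. Define
\begin{equation}
R(\omega,\xi)=F(\omega)-F(\xi)-F'(\xi)(\omega-\xi),\qquad
v(\xi)=\sup_{\omega\ne\xi}\frac{|R(\omega,\xi)|}{D(\omega,\xi)} .
\end{equation}
Equation (\ref{M1}) gives $|\int d\omega\,FA_{{\bm p},\up}-F(\tilde\xi_{\bm p})|\le v(\tilde\xi_{\bm p})I_{\bm p}$. Summing over ${\bm p}$ and using Eq. (\ref{key}), we find
\begin{equation}
\left|\int d\omega\,F(\omega)[\rho_\up(\omega)-\rho^0(\omega)]\right|
\le\Delta_\infty\sqrt{n_\dwn}\left[\int_{\bm p}v(\tilde\xi_{\bm p})^2\right]^{1/2}.
\label{all}
\end{equation}
The last factor stays finite as $b\to0$. For $|\xi|\le\Omega+T$, $|R|$ is bounded above, and $D$ is bounded below, by positive multiples of $\min\{(\omega-\xi)^2,|\omega-\xi|\}$, so that $v$ is bounded. For $|\xi|>\Omega+T$, one has $R=F(\omega)$, and hence
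\begin{equation}
v(\xi)\le\frac{\max|F|}{(|\xi|-\Omega)[f(\Omega)-f(\Omega+T)]}.
\end{equation}
Thus $v^2$ falls off as $p^{-4}$, which is integrable. Equation (\ref{all}) limits dips and peaks alike. Its coefficient grows exponentially with $\Omega/T$, so that it does not conflict with the dip above the Fermi level found at low temperature in Ref. \cite{KWO}.

We now turn to the Fermi surface edges at $T=0$, which Ref. \cite{KWO} could reach only by extrapolation. Here $D(\omega,\xi)\ge|\xi||f(\omega)-f(\xi)|$, so that $I_{\bm p}\ge|\tilde\xi_{\bm p}||n_{{\bm p},\up}-\theta(-\tilde\xi_{\bm p})|$, where $\theta$ is the step function. Equation (\ref{key}) gives
\begin{equation}
\int_{\bm p}\tilde\xi_{\bm p}^2\,[n_{{\bm p},\up}-\theta(-\tilde\xi_{\bm p})]^2\le\Delta_\infty^2n_\dwn=\rho_{\rm F}E_*^3 .
\label{edge}
\end{equation}
In a shell $\delta<|\tilde\xi_{\bm p}|<2\delta$ with $\delta\ll\mu_\up$, the root-mean-square deviation from the step is therefore at most of order $(E_*/\delta)^{3/2}$. The majority edge is sharp down to the scale $E_*$.

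For the minority component, the same method limits the height of the edge from above. Let $T=0$ and $\mu_\dwn<0$, as is the case at large polarization. Let $S$ be the minority Fermi ball, defined by $\int_{{\bm p}\in S}1=n_\dwn$, and let $\bar n$ be the mean of $n_{{\bm p},\dwn}$ over $S$. If the minority atoms form a Fermi liquid, their quasi-particle weight averaged over $S$ is at most $\bar n$.

The occupied spectrum lies at $\omega\le0$, so that Eq. (\ref{J}) gives $J_{{\bm p},\dwn}\ge|\mu_\dwn|n_{{\bm p},\dwn}$. We use Eq. (\ref{CS}) with $w_{\bm p}=1$ in $S$ and $w_{\bm p}=0$ outside. We also split $\psi_\up=\psi_<+\psi_>$ into modes with $\tilde\xi_{\bm p}\le\delta$ and $\tilde\xi_{\bm p}>\delta$, where $\delta>0$ is arbitrary, and set
\begin{equation}
n_\delta=\int_{\tilde\xi_{\bm p}\le\delta}1,\qquad
\nu_\delta=\int_{\tilde\xi_{\bm p}>\delta}n_{{\bm p},\up}
\le\Delta_\infty\sqrt{n_\dwn}\Bigl[\int_{\tilde\xi_{\bm p}>\delta}\tilde\xi_{\bm p}^{-2}\Bigr]^{1/2},
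\label{nu}
\end{equation}
where the inequality follows from Eq. (\ref{edge}). The Pauli bounds $\psi_<^\dagger\psi_<\le n_\delta$ and $a_\dwn^\dagger a_\dwn\le n_\dwn$, together with $\langle a_\dwn^\dagger a_\dwn\rangle=\bar nn_\dwn$ and the triangle inequality, give
\begin{equation}
|\mu_\dwn|\bar nn_\dwn\le\Delta_\infty\langle a_\dwn^\dagger\hat n_\up a_\dwn\rangle^{1/2}
\le\Delta_\infty\left[\sqrt{n_\delta\bar nn_\dwn}+\sqrt{\nu_\delta n_\dwn}\right].
\end{equation}
An inequality of the form $\bar n\le\alpha(\sqrt{\bar n}+\eta)$, with $\alpha,\eta\ge0$, implies $\sqrt{\bar n}\le\alpha+\eta$. We thus obtain
\begin{equation}
\sqrt{\bar n}\le\frac{1}{m|\mu_\dwn|}\sqrt{\frac{Cn_\delta}{n_\dwn}}+\sqrt{\frac{\nu_\delta}{n_\delta}} .
\label{minority}
\end{equation}

For a single minority atom, the corresponding bound has no correction term. Let $|\Phi\rangle$ be the ideal Fermi sea with the impurity at rest. Let $|\Psi\rangle$ be an exact eigenstate with the same particle numbers, whose energy differs from the ideal one by $E_{\rm p}$. Its residue is $Z=|\langle\Phi|\Psi\rangle|^2$. Writing the interaction in Eq. (\ref{H}) as $-{\cal V}$, with ${\cal V}\ge0$, we have $E_{\rm p}\langle\Phi|\Psi\rangle=-\langle\Phi|{\cal V}|\Psi\rangle$. Now $\langle\Phi|{\cal V}|\Phi\rangle=Un_\up$ and $\langle\Psi|{\cal V}|\Psi\rangle={\cal C}/(m^2U)$, where ${\cal C}=CV$ is the contact of the impurity. The Cauchy-Schwarz inequality for the positive operator ${\cal V}$ then gives
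\begin{equation}
ZE_{\rm p}^2\le\frac{n_\up{\cal C}}{m^2}.
\label{polaron}
\end{equation}
An earlier upper bound on the residue\cite{Levinsen} was obtained for a trapped gas from its hyperspherical structure.

Equation (\ref{polaron}) is nearly an equality at unitarity. Let $k_{{\rm F}\up}$ and $\varepsilon_{{\rm F}\up}$ be the majority Fermi momentum and energy. Diagrammatic Monte Carlo calculations give $E_{\rm p}=-0.615\varepsilon_{{\rm F}\up}$ and $Z=0.759$\cite{Vlietinck}. These values require ${\cal C}\ge4.25k_{{\rm F}\up}$. The variational result is ${\cal C}=4.28k_{{\rm F}\up}$\cite{Chevy,Liu}, from an ansatz that agrees closely with auxiliary-field Monte Carlo data at finite temperature\cite{Ramachandran}. Taking this contact as the input instead, we find $Z\le0.764$.

\section{Dependence on the spin polarization rate}

To express the above results in terms of $P$, we need to know that $C$ is at most of order $n_\dwn$. We now prove this. Let $\Theta$ be any energy that satisfies
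\begin{equation}
\Theta\ge\max\{\mu_\up,T\},\qquad a_s^{-1}\le\sqrt{m\Theta},\qquad
e^{-\Theta/T}\le\frac{n_\dwn}{(m\Theta)^{3/2}}\le1 .
\label{Theta}
\end{equation}
Then, for sufficiently small $b$ and large $V$,
\begin{equation}
C\le Kn_\dwn\sqrt{m\Theta}.
\label{Cbound}
\end{equation}
The proof requires an energy estimate that retains the energy of the majority Fermi sea. Such an estimate was obtained for one impurity by Moser and Seiringer\cite{Moser}. As noted in Ref. \cite{Goto}, it is not supplied by the many-body stability bound alone.

We start from the following operator inequality. Let $e_\sigma({\bm p})>0$ be even functions, and let $g_\sigma=\int_{\bm p}1/e_\sigma({\bm p})$. Then, for $u>0$,
\begin{equation}
\sum_{{\bm p},\sigma}e_\sigma({\bm p})c^\dagger_{{\bm p},\sigma}c_{{\bm p},\sigma}
-u\int d{\bm r}\,\hat n_\up({\bm r})\hat n_\dwn({\bm r})\ge0
\qquad{\rm if}\quad u^2g_\up g_\dwn\le4 .
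\label{Goto}
\end{equation}
This inequality and its proof are due to Goto\cite{Goto}, who uses Lieb's spin-reflection positivity\cite{Lieb}. It is stated there for nearest-neighbor hopping, so we repeat the argument for a general dispersion.

A state with fixed particle numbers is a matrix $Y$, whose rows and columns label the sites occupied by $\up$ and $\dwn$ atoms. For spinless fermions, put $c_{\bm r}=b^{3/2}\psi({\bm r})$, $n_{\bm r}=c_{\bm r}^\dagger c_{\bm r}$, and $t_\sigma=\sum_{\bm p}e_\sigma({\bm p})c_{\bm p}^\dagger c_{\bm p}$. Both $n_{\bm r}$ and $t_\sigma$ are real symmetric matrices in this basis. The expectation value of the operator in Eq. (\ref{Goto}) is
\begin{equation}
\Tr(t_\up YY^\dagger)+\Tr(t_\dwn Y^\dagger Y)-\frac{u}{b^3}\sum_{\bm r}\Tr(Y^\dagger n_{\bm r}Yn_{\bm r}).
\label{matrix}
\end{equation}
Let $Y_\up=(YY^\dagger)^{1/2}$ and $Y_\dwn=(Y^\dagger Y)^{1/2}$. Expanding in the singular vectors of $Y$, one finds, for any $s>0$,
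\begin{equation}
2\Tr(Y^\dagger n_{\bm r}Yn_{\bm r})\le s\Tr(Y_\up n_{\bm r}Y_\up n_{\bm r})+s^{-1}\Tr(Y_\dwn n_{\bm r}Y_\dwn n_{\bm r}).
\end{equation}
With $s=\sqrt{g_\dwn/g_\up}$, Eq. (\ref{matrix}) is at least $\frac12\sum_\sigma\Tr[Y_\sigma Q_\sigma(Y_\sigma)]$, where
\begin{equation}
Q_\sigma(X)=t_\sigma X+Xt_\sigma-u_\sigma\sum_{\bm r}n_{\bm r}Xn_{\bm r},\qquad
u_\sigma b^3g_\sigma=u\sqrt{g_\up g_\dwn}\le2 .
\end{equation}

It remains to show that the lowest eigenvalue $q$ of each $Q_\sigma$ is nonnegative. We drop the index $\sigma$. The map $Q$ is self-adjoint in the trace inner product and preserves hermiticity. Replacing a Hermitian $X$ by $|X|$ does not raise $\Tr[XQ(X)]$, so that $q$ has an eigenmatrix $X_0\ge0$. Let $X_1>0$ multiply each plane-wave configuration by the product of $1/e({\bm p})$ over its occupied momenta. From $c_{\bm p}X_1=X_1c_{\bm p}/e({\bm p})$, we get
\begin{equation}
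tX_1=X_1t=\sum_{\bm r}c_{\bm r}^\dagger X_1c_{\bm r},\qquad
c_{\bm r}X_1c_{\bm r}^\dagger=b^3gX_1-\tilde c_{\bm r}^\dagger X_1\tilde c_{\bm r}\le b^3gX_1,
\end{equation}
where $\tilde c_{\bm r}$ is $c_{\bm r}$ with each Fourier component divided by $e({\bm p})$. Hence $Q(X_1)\ge0$, and $q\,\Tr(X_0X_1)=\Tr[X_0Q(X_1)]\ge0$. This proves Eq. (\ref{Goto}).

We apply Eq. (\ref{Goto}) only to fast majority atoms, and treat the Fermi sea by the Pauli principle. Call a majority mode low if $\varepsilon_{\bm p}\le4\Theta$, and high otherwise, and split $\psi_\up=\psi_{\rm l}+\psi_{\rm h}$ accordingly. With $B_{\bm p}=\Theta\max\{1,(\varepsilon_{\bm p}/\Theta)^{1/4}\}$ and a number $L\ge2$, we choose
\begin{equation}
e_\up({\bm p})=\varepsilon_{\bm p}-2B_{\bm p}\quad({\rm high\ modes}),\qquad
e_\dwn({\bm p})=\varepsilon_{\bm p}-B_{\bm p}+L\Theta .
\end{equation}
Both are positive. Apply Eq. (\ref{Goto}) to states with empty low modes, and let $e_\up\to\infty$ on these modes. This gives the same inequality with $\psi_\up$ replaced by $\psi_{\rm h}$, and with $g_\up=\int_{\rm high}1/e_\up$. The resulting operator does not involve the low modes, so the inequality holds in every state. We take $1/u=(g_\up+g_\dwn)/4$, which satisfies $u^2g_\up g_\dwn\le4$.

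By Eq. (\ref{REN}), as $V\to\infty$,
\begin{equation}
\frac1u-\frac1U\le\frac14\int_{\rm high}\Bigl(\frac1{e_\up}-\frac1{\varepsilon_{\bm p}}\Bigr)
+\frac14\int_{\bm p}\Bigl(\frac1{e_\dwn}-\frac1{\varepsilon_{\bm p}}\Bigr)+\frac{m}{4\pi a_s}.
\end{equation}
Both integrals converge as $b\to0$, because $B_{\bm p}$ grows only as $p^{1/2}$. Put $\kappa=m\sqrt{m\Theta}$. The first and third terms are at most $K\kappa$, independently of $L$. After rescaling $\varepsilon_{\bm p}$ by $L\Theta$, dominated convergence shows that the second integral behaves as $-\kappa\sqrt L/(\sqrt2\pi)$ for large $L$. We can thus fix a numerical value of $L$ such that $1/u\le1/U-2\kappa$.

Define $U'$ by $1/U'=1/u+\kappa$. Then $U'-U\ge\kappa U^2$. The Cauchy-Schwarz inequality gives $U'\hat n_\up\le u\,\psi_{\rm h}^\dagger\psi_{\rm h}+\psi_{\rm l}^\dagger\psi_{\rm l}/\kappa$, and the Pauli principle gives $\psi_{\rm l}^\dagger\psi_{\rm l}\le\int_{\rm low}1\le K\kappa\Theta$. Multiplying by $\hat n_\dwn$, averaging, and using Eq. (\ref{Goto}), we obtain
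\begin{equation}
U'd\le\int_{\rm high}e_\up n_{{\bm p},\up}+\int_{\bm p}e_\dwn n_{{\bm p},\dwn}+K\Theta n_\dwn .
\label{lower}
\end{equation}

The right-hand side is controlled by the Gibbs variational principle. As a trial state, we take an ideal majority gas at $(T,\mu_\up)$, together with a minority Fermi sea of mean density $n_\dwn$. Its interaction energy is negative, and its minority kinetic energy density is at most $K\Theta n_\dwn$, by Eq. (\ref{Theta}). The entropy density of the true state is at most $\sum_\sigma\int_{\bm p}{\cal S}(n_{{\bm p},\sigma})$, where ${\cal S}(n)=-n\ln n-(1-n)\ln(1-n)$. The terms with $\mu_\dwn$ cancel, leaving
\begin{equation}
\int_{\bm p}[\xi_{{\bm p},\up}n_{{\bm p},\up}-T{\cal S}(n_{{\bm p},\up})]
+\int_{\bm p}[\varepsilon_{\bm p}n_{{\bm p},\dwn}-T{\cal S}(n_{{\bm p},\dwn})]-Ud\le\Omega_0+K\Theta n_\dwn,
\label{Gibbs}
\end{equation}
where $\Omega_0=-T\int_{\bm p}\ln(1+e^{-\xi_{{\bm p},\up}/T})$.

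The low majority modes contribute at least $\Omega_0$ to the left-hand side. For all other modes, we use $T{\cal S}(n)\le B_{\bm p}n+Te^{-B_{\bm p}/T}$. Since $T\le\Theta$, we have $B_{\bm p}/T\ge\Theta/T+B_{\bm p}/\Theta-1$, and Eq. (\ref{Theta}) gives
\begin{equation}
T\int_{\bm p}e^{-B_{\bm p}/T}\le KT(m\Theta)^{3/2}e^{-\Theta/T}\le K\Theta n_\dwn .
\end{equation}
In addition, $\xi_{{\bm p},\up}-B_{\bm p}\ge e_\up$ on the high modes, and $\varepsilon_{\bm p}-B_{\bm p}=e_\dwn-L\Theta$. Equation (\ref{Gibbs}) therefore implies
\begin{equation}
\int_{\rm high}e_\up n_{{\bm p},\up}+\int_{\bm p}e_\dwn n_{{\bm p},\dwn}\le Ud+K\Theta n_\dwn .
\label{upper}
\end{equation}
Combining Eqs. (\ref{lower}) and (\ref{upper}), we find $\kappa U^2d\le(U'-U)d\le K\Theta n_\dwn$. This is Eq. (\ref{Cbound}).

We now consider a degenerate, polarized zero-range gas, with
\begin{equation}
\mu_\up>0,\qquad T\le\mu_\up,\qquad a_s^{-1}\le\sqrt{m\mu_\up},\qquad
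y\equiv\frac{n_\dwn}{(m\mu_\up)^{3/2}}\le1 .
\label{regime}
\end{equation}
This includes the unitarity limit and the whole BCS side. Define
\begin{equation}
\ell=\max\{1,(T/\mu_\up)\ln(1/y)\},
\end{equation}
which equals unity unless $n_\dwn$ is exponentially small in $\mu_\up/T$. The choice $\Theta=6\ell\mu_\up$ satisfies Eq. (\ref{Theta}). Indeed, $z=\Theta/T$ obeys $z\ge6$ and $z\ge6\ln(1/y)$, so that $(\Theta/\mu_\up)^{3/2}e^{-z}\le z^{3/2}e^{-z}\le e^{-z/2}\le y$. Equations (\ref{Estar}) and (\ref{Cbound}) then give
\begin{equation}
E_*^{3/2}\le Ky\,\ell^{1/4}\mu_\up^{3/2}.
\label{Ebound}
\end{equation}

To relate $y$ to $P$, we note that $f(\omega)\le f(\xi/2)+2D(\omega,\xi)/\xi$ for $\xi>0$, as one sees by treating $\omega\ge\xi/2$ and $\omega<\xi/2$ separately. Hence $n_{{\bm p},\up}\le f(\tilde\xi_{\bm p}/2)+2I_{\bm p}/\tilde\xi_{\bm p}$. We use this for $\tilde\xi_{\bm p}>\mu_\up$, and $n_{{\bm p},\up}\le1$ elsewhere. Equations (\ref{key}) and (\ref{Ebound}) give $n_\up\le K(m\mu_\up)^{3/2}(1+y\ell^{1/4})$. Since $y\ell^{1/4}$ is bounded, it follows that $y\le Kx\le K(1-P)$.

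Substituting these bounds into Eq. (\ref{main2}), we arrive at
\begin{equation}
\frac{\bar\rho_\up(W)}{\bar\rho^0(W)}\ge
\exp\left[-K(1-P)\,\ell^{1/4}\left(\frac{\mu_\up}{W}\right)^{3/2}\right],
\qquad 2T\le W\le\mu_\up .
\label{final}
\end{equation}
At fixed $T>0$ and $\mu_\up$, both the exponent in Eq. (\ref{final}) and the right-hand side of Eq. (\ref{all}) are $O\bigl((1-P)|\ln(1-P)|^{1/4}\bigr)$ as $P\to1$. No higher power of $1-P$ can be expected in Eq. (\ref{all}), because the majority density already changes at first order in $n_\dwn$\cite{Yan}.

At $T=0$, the width of the majority edge is $O(x^{2/3}\mu_\up)$. Taking $\delta=y^{2/3}\mu_\up$ in Eqs. (\ref{edge}) and (\ref{nu}), we find that $\nu_\delta$ and $n_\delta-n_\up$ are both $O(x^{2/3}n_\up)$. As long as $|\mu_\dwn|/\mu_\up$ stays away from zero, Eq. (\ref{minority}) becomes
\begin{equation}
\bar n\le\frac{Cn_\up}{m^2\mu_\dwn^2n_\dwn}+O(x^{1/3}).
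\end{equation}
This extends Eq. (\ref{polaron}) to a finite minority density.

We have not optimized the constant in Eq. (\ref{Cbound}). For quantitative use, one should insert the actual contact into Eq. (\ref{main}). As an estimate, the low-temperature value $C\simeq4.28n_\dwn k_{{\rm F}\up}$ at unitarity gives $E_*\simeq0.58x^{2/3}\varepsilon_{{\rm F}\up}$. With $\rho^0\simeq\rho_{\rm F}$ and $W=2T$, the depletion at $P=0.9$ and $T=0.2\varepsilon_{{\rm F}\up}$ is then at most about $8\%$. A depletion by one half requires $T\lesssim0.34x^{2/3}\varepsilon_{{\rm F}\up}$. In the unpolarized gas, by contrast, $C\simeq0.1k_{\rm F}^4$\cite{Mukherjee} and $\mu\simeq0.4\varepsilon_{\rm F}$ give $E_*\simeq0.75\varepsilon_{\rm F}$. This is far above the superfluid transition temperature, so that our bound leaves ample room for a pseudogap at $h=0$.

These results bear directly on the interpretation of the measured $P(h)$. Reference \cite{Nascimbene} models the pseudogap by a field-independent density of states with a dip, filled by two Fermi distributions. By Eqs. (\ref{all}) and (\ref{Ebound}), at any $0<T\le\mu_\up$, the majority density of states converges to the ideal one as $P\to1$. The only field-independent density of states compatible with the Hamiltonian is therefore the ideal one, and no dip of fixed size can survive. This holds whatever the spectrum is at $h=0$, so that the absence of a dip near full polarization is not a test of the unpolarized gas. This confirms, without approximation, the objection raised within the ETMA in Ref. \cite{KWO}.

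\section{Summary}

We have obtained exact bounds on the spectrum of a spin-polarized Fermi gas with a contact attraction. The spread of the majority spectral weight is limited by the product of the contact and the minority density. Because the contact is itself at most of order the minority density, a majority pseudogap at unitarity is confined to energies and temperatures of order $(1-P)^{2/3}\mu_\up$, up to a logarithm. At a fixed resolution, its depth vanishes at least linearly in $1-P$, up to the same logarithm. These statements hold in normal, superfluid, and phase-separated states alike. We have also bounded the minority quasi-particle weight from above. For the unitary polaron, published values saturate this bound to within one percent.

Several questions remain open. Our inequalities neither establish a pseudogap at $h=0$ nor determine the curve $P(h)$. They are quantitatively restrictive only in the upper part of the polarization range covered in Ref. \cite{Nascimbene}. They give no lower bound on the minority density of states. They also do not prove a strict discontinuity at the majority Fermi surface, which induced $p$-wave pairing is expected to round off on a very small scale\cite{Bulgac}. On the other hand, Eqs. (\ref{key}), (\ref{main}), and (\ref{polaron}) contain only measurable quantities and no adjustable constants. They can therefore serve as tests of strong-coupling theories, of numerical analytic continuation, and of photoemission-type experiments.

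\end{document}
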